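# A short proof of the uniqueness of six holomorphic vertex operator algebras of central charge 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Shimakura completed the classification of holomorphic vertex operator algebras of central charge 24 with nonzero weight one space by proving uniqueness in six remaining cases. We give a short proof of their theorem that can be checked by hand. One orbifold, along a weight of norm 2, leads to a Niemeier lattice vertex operator algebra. The original algebra is then recovered from a diagram automorphism and one short lattice vector.

## 1. Introduction

Throughout, *holomorphic VOA* means a strongly regular holomorphic vertex operator algebra of central charge 24.

**Theorem** (Lam–Shimakura [LS4]). *For each of the following Lie algebras $\mathfrak g$ there is, up to isomorphism, a unique holomorphic VOA $V$ with $V_1\cong\mathfrak g$:*

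$$
\begin{array}{lll}
(1)\ C_{4,10}, & (2)\ D_{7,3}A_{3,1}G_{2,1}, & (3)\ A_{5,6}C_{2,3}A_{1,2},\\
(4)\ C_{7,2}A_{3,1}, & (5)\ D_{5,4}C_{3,2}A_{1,1}^2, & (6)\ E_{6,4}C_{2,1}A_{2,1}.
\end{array}
$$

Existence was established earlier [La, LS1, LS2, EMS1], and we quote it, as [LS4] does. The task is to prove uniqueness.

### Previous proofs

The proof in [LS4] starts from the uniqueness of four other non-lattice VOAs and computes their inertia groups. It uses mirror extensions, quantum dimensions and computer-generated tables of modules. Later proofs treat all 70 nonzero Lie algebras on Schellekens' list [Sch].

- Höhn and Möller [HM] classify 226 "short" automorphisms of Niemeier lattice VOAs. They use Magma and Schellekens' computed decomposition of $V$ into affine modules.
- Möller and Scheithauer [MS2] classify generalised deep holes. This rests on the dimension formula of [MS1], on the theorem that $V$ is an orbifold of the Leech lattice VOA [ELMS], and on the conjugacy classes of $Co_0$.
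- Lam and Miyamoto [LM] use the same Leech orbifold theorem, tables of fixed sublattices of the Leech lattice, and its deep holes.
- Betsumiya, Lam and Shimakura [BLS] follow Höhn's approach [Hö] and count double cosets. They use the automorphism groups of ten orbifold VOAs, and Magma.

### What is new

We prove the six cases without any of these ingredients. In particular, we use no dimension formula, no Schellekens list, no multiplicities of affine modules, no uniqueness theorem for another non-lattice VOA, and no computer. The results quoted are the general facts in Section 2. We make no claim about the other cases of the classification.

The framework is the reverse orbifold method of [LS3], with a Niemeier lattice as target as in [EMS2, HM]. The simplification comes from two observations.

1. We orbifold along a vector $u$ of norm 2 in the weight lattice $P$ of $\mathfrak g$. Then $u$ becomes a root of the orbifold, and all its roots, restricted to the Cartan subalgebra of $\mathfrak g$, lie in $P$. This is enough to identify the orbifold, by one argument for all six cases.
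2. A known root $\alpha$ of $\mathfrak g$ is a weight of the twisted module of the reverse automorphism, and this fixes the inner part of that automorphism. The coroot of $\alpha$ lies in the Niemeier lattice and can be recognised from the norms of its components.

The torus conjugation in Lemma 5 is standard [LS3, EMS2, HM]. Weights of twisted modules are also used to recognise automorphisms in [MS2].

## 2. General facts

*Degree* means $L_0$-eigenvalue, *weight* refers to a Cartan subalgebra, and *norm* means squared length. We identify a Cartan subalgebra of $V_1$ with its dual by the form $x_{(1)}y=\langle x,y\rangle\mathbf 1$. We write $X[k]$ for the root system of type $X$ whose longest roots have norm $2/k$. Thus an ideal of type $X$ and level $k$ has root system $X[k]$.

**(A) The weight one space** ([DM1, Theorem 3, (1.1), Proposition 4.1], [DM2]). Let $V$ be a holomorphic VOA with $V_1$ nonabelian. Then $V_1$ is semisimple, its levels are positive integers, $V$ is an integrable module for its affinisation, and the conformal vector is the Sugawara vector. There is a number $\kappa$ such that

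$$\dim V_1=24(\kappa+1),\qquad h^\vee(Y)=k\kappa$$

for every simple ideal $Y$, where $k$ is its level and $h^\vee(Y)$ its dual Coxeter number. If $V_1$ has rank 24, then $V\cong V_N$ for the Niemeier lattice $N$ with the same root system.

**(B) Twisted modules** ([DLM], [Li, Proposition 5.4]). For an automorphism $g$ of finite order there is a unique irreducible $g$-twisted module $V(g)$. Let $x\in V_1^g$ be semisimple, with $\sigma_x=\exp(-2\pi i x_{(0)})$ of finite order. Then $V(\sigma_xg)$ is realised on the space $V(g)$. Its Virasoro operators are

$$L'_p=L_p+x_{(p)}+\tfrac12\langle x,x\rangle\delta_{p,0},$$

and its weights, for a Cartan subalgebra of $V_1^g$ containing $x$, are shifted by $x$.

**(C) Orbifolds** ([EMS1]; see also [MS2, §2.1]). Let $\sigma$ have order $n$. Suppose $V(\sigma^j)$ has degrees in $\frac1n\mathbb Z_{>0}$ for $0<j<n$. Then there is a holomorphic VOA

$$U=V^{\mathrm{orb}(\sigma)}\subset\bigoplus_{j=0}^{n-1}V(\sigma^j),$$

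which extends $V^\sigma$ and contains all vectors of integral degree in $V(\sigma)$. Its isomorphism class depends only on the conjugacy class of the group $\langle\sigma\rangle$.

There is a *reverse automorphism* $\zeta$ of $U$, of order $n$, with $U^\zeta=V^\sigma$ and $U^{\mathrm{orb}(\zeta)}\cong V$. The module $U(\zeta^{\pm1})$ contains, as a $V^\sigma$-submodule, the $e^{\mp2\pi i/n}$-eigenspace of $\sigma$ in $V$.

**(D) Folding** ([K, Chapter 8, especially Lemma 8.1 and Proposition 8.6]). Suppose $U_1$ is semisimple, $\zeta\in\operatorname{Aut}U$ has finite order, and $\mathfrak h$ is a Cartan subalgebra of $U_1^\zeta$. The centraliser $\mathfrak t$ of $\mathfrak h$ is a Cartan subalgebra of $U_1$. The map $\nu=\zeta|_{\mathfrak t}$ preserves a Weyl chamber and has fixed space $\mathfrak h$.

The nonzero $\mathfrak h$-weights of $U_1$ form a possibly nonreduced root system $\Psi$ spanning $\mathfrak h$. Its irreducible components correspond to the $\zeta$-orbits of simple ideals.

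Consider an orbit of $t$ ideals of type $Y$ and level $k$. Its *twist* $r$ is the order of the diagram automorphism $\nu^t$ of $Y$. The corresponding component of $\Psi$ is $X[tk]$. Here $X=Y$ if $r=1$, and otherwise $X$ is given by

$$A_{2l}\to BC_l,\quad A_{2l-1}\to C_l,\quad D_{l+1}\to B_l,\quad E_6\to F_4\quad(r=2),\qquad D_4\to G_2\quad(r=3).$$

The orbit contributes to $U_1^\zeta$ a direct summand $Y^{\zeta^t}$, whose Cartan subalgebra is spanned by this component. If this summand is semisimple, its Dynkin diagram is the affine diagram $Y^{(r)}$ with one node deleted.

**(E) Three Niemeier lattices** ([CS, Chapters 16 and 18]). For each root system below there is a unique Niemeier lattice $N$. Let $H\subset O(N)$ be the stabiliser of a Weyl chamber, and let $H_0$ be the kernel of its action on the set of irreducible components.

| Roots | $H/H_0$ | $H_0$ |
|---|---|---|
| $A_4^6$ | $PGL_2(5)\cong S_5$ | order 2, nontrivial on each $A_4$ |
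| $A_5^4D_4$ | $S_4$ | order 2, nontrivial on each $A_5$ |
| $D_4^6$ | $S_6$ | order 3, nontrivial on each $D_4$ |

## 3. The orbifold

Let $V$ be as in the Theorem. Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g=V_1$, and let $P$ be the weight lattice of $\mathfrak g$. All weights of $V$ lie in $P$.

We use standard coordinates. Type $A$ has roots $e_i-e_j$ and type $D$ has roots $\pm e_i\pm e_j$. Types $B$ and $C$ add $\pm e_i$ and $\pm2e_i$, respectively, to type $D$. Recall that $A_3=D_3$, $A_1^2=D_2$ and $C_2=B_2$.

In each case below the coordinate vectors are mutually orthogonal, the $b_i$ have norm 1, and $s=e_1+e_2+e_3+e_4$. Ideals not mentioned need no coordinates.

1. $C_4$ is built on $e_1,\dots,e_4$, of norm $\frac1{20}$.
2. $D_7$ is built on $e_1,\dots,e_7$, of norm $\frac13$.
3. $A_5$ is built on $e_1,\dots,e_6$ and $C_2$ on $f_1,f_2$, all of norm $\frac16$.
4. $C_7$ is built on $e_1,\dots,e_7$, of norm $\frac14$, and $D_3$ on $b_1,b_2,b_3$.
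5. $D_5$ is built on $e_1,\dots,e_5$, of norm $\frac14$, and $D_2$ on $b_1,b_2$.
6. $E_6$ consists of $D_5$ on $e_1,\dots,e_5$, of norm $\frac14$, and the vectors $\frac12(\pm e_1\pm\dots\pm e_5\pm f)$ with an even number of minus signs, where $f$ has norm $\frac34$. The system $B_2$ is built on $b_1,b_2$.

Choose an integer $n$, a vector $u$ and a root $\alpha$ as follows. In case 6 we allow either of the roots $\alpha_\pm=\frac12(e_1+e_2+e_3\pm e_4+e_5\pm f)$.

| Case | $n$ | $u$ | $\alpha$ | $\Phi_u$ | $\Gamma$ |
|---|---|---|---|---|---|
| 1 | 10 | $6e_3+2e_4$ | $e_1+e_4$ | $B_2[10]$ | $A_1[1]$ |
| 2 | 3 | $e_5+e_6+2e_7$ | $e_1+e_5$ | $D_4[3]+A_2[3]+A_3[1]+G_2[1]$ | $G_2[1]$ |
| 3 | 6 | $e_5-e_6+3f_1+f_2$ | $e_5-e_1$ | $D_3[6]+A_1[3]+A_1[2]$ | $G_2[1]$ |
| 4 | 4 | $s+b_1$ | $e_1+e_5$ | $D_3[4]+D_3[1]+C_3[2]$ | $D_4[1]$ |
| 5 | 4 | $s+b_1$ | $e_1+e_5$ | $D_3[4]+D_2[1]+C_3[2]$ | $D_3[1]$ |
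| 6 | 4 | $2e_5+b_1$ | $\alpha_\pm$ | $D_4[4]+B_2[1]+A_2[1]$ | $B_3[1]$ |

In every row,

$$u\in P,\qquad \langle u,u\rangle=2,\qquad nu\text{ is in the coroot lattice},\qquad \langle u,\alpha\rangle=\tfrac1n .$$

So $\sigma=\sigma_u$ has order exactly $n$ on $V$.

The column $\Phi_u$ lists the roots of $\mathfrak g^\sigma$, which are the roots having integral inner product with $u$. Call its first summand $\Delta$. It consists of the roots supported on $e_1,e_2$ in case 1, of the $e_i-e_j$ with $i,j\le4$ in cases 3–5, and of the $\pm e_i\pm e_j$ with $i,j\le 4$ in cases 2 and 6. Thus $\Delta$ is the root system of $\mathfrak{so}_m$, with long roots of norm $2/n$, where

$$m=5\ \text{(case 1)},\qquad m=6\ \text{(cases 3, 4, 5)},\qquad m=8\ \text{(cases 2, 6)}.$$

The column $\Gamma$ is the root system generated under reflections by $u$ and the second summand of $\Phi_u$ (by $u$ alone in case 1). In cases 2 and 3 it is planar, and $u$ has inner product 1 with a root of norm $\frac23$, namely $e_5+e_7$ or $2f_1$. In cases 4–6 the unit vector $u-b_1$ is one more coordinate vector alongside the $b_i$.

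**Lemma 1.** *The orbifold $U=V^{\mathrm{orb}(\sigma)}$ exists. Its $\mathfrak h$-weights lie in $P$, and $u$ is a weight of $U_1$.*

*Proof.* Let $0<j<n$. By (B), $V(\sigma^j)$ is realised on $V$, with degrees in $\frac1n\mathbb Z$ and weights in $P+ju=P$. We must show that the degrees are positive.

Integrable highest weight modules are unitary [K, Theorem 11.7]. So by (A), $V$ has a positive definite Hermitian form with $L_p^*=L_{-p}$ and $u_{(p)}^*=u_{(-p)}$. Hence $(L'_p)^*=L'_{-p}$. A vector $v\neq0$ of lowest degree $d$ in $V(\sigma^j)$ satisfies $\|L'_{-1}v\|^2=2d\|v\|^2$, so $d\ge0$.

Suppose $d=0$, so that $L'_{-1}v=0$. Let $x,y$ be root vectors for $\alpha,-\alpha$ with $\langle x,y\rangle=1$. Their modes on $V(\sigma^j)$ have nonintegral indices, and modes of large index kill $v$. By $[L'_{-1},x_{(p)}]=-p\,x_{(p-1)}$ and descending induction, all modes of $x$ kill $v$. The same holds for $y$. But $[x_{(p)},y_{(-p)}]=[x,y]_{(0)}+p$ cannot kill $v$ for two different values of $p$. So $d>0$, and (C) applies.

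Finally, the vector $\mathbf 1$, viewed in $V(\sigma)$, has degree 1 and weight $u$. It therefore lies in $U_1$. ∎

Since $U_1\supset\mathfrak g^\sigma$ is nonabelian, it is semisimple. Let $\zeta$ be the reverse automorphism. Then $\mathfrak h$ is a Cartan subalgebra of $U_1^\zeta=\mathfrak g^\sigma$. In the notation of (D), Lemma 1 gives

$$\Phi_u\cup\Gamma\ \subset\ \Psi\ \subset\ P. \tag{$*$}$$

## 4. The orbifold is a lattice VOA

Let $\Psi_0$ and $\Psi_1$ be the components of $\Psi$ containing $\Gamma$ and $\Delta$, respectively.

**Lemma 2.** *$\Psi_1$ and $\Delta$ have the same span.*

*Proof.* The norm of $u$ is at least three times that of any root of $\Delta$. Among irreducible root systems, such a ratio occurs only between the longest and shortest roots of $G_2$ or $BC_l$. Those shortest roots form $A_2$ or $A_1^l$, which cannot contain $\Delta$. So $\Psi_1\ne\Psi_0$, and $\Psi_1\subset P\cap u^\perp$.

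Let $S$ be the set of roots of norm $2/n$ in $\Psi_1$. It has the same span as $\Psi_1$.

In case 1, $P\cap u^\perp=\mathbb Ze_1\oplus\mathbb Ze_2\oplus\mathbb Z(e_3-3e_4)$. The last generator has norm $\frac12>\frac2n$, so $S$ lies in the span of $\Delta$.

In the other cases $S\supset\Delta$. The roots of one length in an irreducible system form either an irreducible system or $A_1^l$, so $S$ is irreducible. It therefore suffices to show that every $\gamma\in S$ not orthogonal to $\Delta$ lies in $\Delta$.

Write $\gamma=y+z$, where $y\ne0$ is a weight of the first simple ideal of $\mathfrak g$ and $z$ is a weight of the sum of the others. The nonzero norms below $2/n$ in these two weight lattices are as follows.

| Case | $2/n$ | first ideal | other ideals |
|---|---|---|---|
| 2 | $2/3$ | $1/3,\ 7/12$ | none |
| 3 | $1/3$ | $5/36,\ 2/9,\ 1/4$ | $1/6,\ 1/4$ |
| 4 | $1/2$ | $1/4$ | none |
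| 5 | $1/2$ | $1/4,\ 5/16$ | $1/4$ |
| 6 | $1/2$ | $1/3$ | none |

If $z\neq0$, we must be in case 5 with $y=\pm e_i$. Here $i\le4$, since $\gamma$ is not orthogonal to $\Delta$. This contradicts $\gamma\perp u$.

So $\gamma=y$ is a weight of norm $2/n$ of the first ideal. In all five cases such a weight is a root. Being orthogonal to $u$, it lies in $\Phi_u$, and hence in the component $\Delta$. ∎

**Lemma 3.** *The orbit of ideals belonging to $\Psi_1$ has level 1. It consists either of $n$ copies of $\mathfrak{so}_m$ with twist 1, or of $n/2$ copies of $\mathfrak{sl}_m$ with twist 2.*

*Proof.* Let the orbit consist of $t$ copies of $Y$ at level $k$. By Lemma 2, $Y^{\zeta^t}\cong\mathfrak{so}_m$. The affine diagrams that give the diagram of $\mathfrak{so}_m$ on deleting one node are

$$C_2^{(1)},D_3^{(2)},A_4^{(2)}\ \ (m=5);\qquad A_3^{(1)},B_3^{(1)},A_5^{(2)}\ \ (m=6);\qquad D_4^{(1)},B_4^{(1)},A_7^{(2)}\ \ (m=8).$$

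So $Y$ is $\mathfrak{so}_m$, $\mathfrak{so}_{m+1}$ or $\mathfrak{sl}_m$, with $h^\vee(Y)=m-2$, $m-1$ or $m$. Comparing root lengths in $\Delta\subset\Psi_1$ gives $tk=n$ for the first two, and $tk\in\{n,n/2\}$ for the third.

Let $\kappa$ be the constant of (A) for $U$. Since $\Psi_0$ has a root of norm 2, it comes from a single ideal $Y_0$ of level 1. So $\kappa=h^\vee(Y_0)$ is an integer, at least 2, and $k\kappa=h^\vee(Y)\le m$. Suppose $k\ge2$.

- In case 1 this forces $k=\kappa=2$, $Y=\mathfrak{so}_6$ and $t=5$. The orbit then has dimension $75>72=\dim U_1$.
- In cases 2–6, the inclusion $\Gamma\subset\Psi_0$ shows that $Y_0$ is not $A_1$, $A_2$ or $B_2$. Hence $\kappa\ge4$, which forces $m=8$, $k=2$ and $\kappa=4$. As $k$ divides $n$, this is case 6. But then $Y_0$ is $A_3$, $C_3$ or $G_2$, and $\Psi_0$ cannot contain $\Gamma=B_3[1]$.

So $k=1$. If $t=n$, then $\zeta^t=1$ and $Y=\mathfrak{so}_m$. Otherwise $t=n/2$ and $Y=\mathfrak{sl}_m$. ∎

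**Proposition 4.** *$U\cong V_N$, where $N$ has root system $A_4^6$ in case 1, $A_5^4D_4$ in cases 3–5, and $D_4^6$ in cases 2 and 6.*

*Proof.* By Lemma 3, $U_1$ has one of the ideals in the second column below, at level 1. This determines $\kappa$. By (A), the remaining simple ideals have dual Coxeter numbers divisible by $\kappa$, and they bring the dimension up to $24(\kappa+1)$. The table lists all candidates that are small enough, with their dimensions, and all resulting solutions.

| Cases | ideal | $\kappa$ | dimension left | candidates | $U_1$ |
|---|---|---|---|---|---|
| 1 | $B_2^{10}$ | 3 | $-4$ | none | impossible |
| 1 | $A_4^5$ | 5 | 24 | $B_3\,(21),\ A_4\,(24)$ | $A_4^6$ |
| 3–5 | $A_3^4$ | 4 | 60 | $G_2\,(14),\ A_3\,(15),\ C_3\,(21),\ D_5\,(45)$ | $A_3^8$ or $A_3^5D_5$ |
| 3–5 | $A_5^2$ | 6 | 98 | $D_4\,(28),\ A_5\,(35),\ C_5\,(55),\ E_6\,(78),\ D_7\,(91)$ | $A_5^4D_4$ |
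| 2, 6 | $D_4^3$ | 6 | 84 | $D_4\,(28),\ A_5\,(35),\ C_5\,(55),\ E_6\,(78)$ | $D_4^6$ |
| 6 | $A_7^2$ | 8 | 90 | $D_5\,(45),\ A_7\,(63)$ | $A_7^2D_5^2$ |

In the third row every component of $\Psi$ has type $A_3$, $C_2$, $D_5$ or $B_4$. None of these contains $G_2$ or $C_3$, which contradicts $(*)$.

In the last row $A_7^2$ contributes 4 to the rank of $\Psi$, and $D_5^2$ contributes 4, 5 or at least 8. This is impossible, since $\dim\mathfrak h=10$.

In the three remaining rows $U_1$ has rank 24, so $U$ is a lattice VOA by (A). ∎

## 5. Recovering $V$

Cartan subalgebras are conjugate under inner automorphisms, so we may identify $U=V_N$ in such a way that $\mathfrak t=N\otimes\mathbb C$. Then $\nu\in O(N)$.

Let $\pi:\mathfrak t\to\mathfrak h$ be the orthogonal projection. The $\mathfrak h$-weights of $U$ form $\pi(N)$, which lies in $P$ by Lemma 1. Hence the coroot

$$a=2\alpha/\langle\alpha,\alpha\rangle$$

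has integral inner product with all of $N$. As $N$ is unimodular, $a\in N$. Also $\nu a=a$.

**Lemma 5.** *Let $V$ and $V'$ give triples $(N,\nu,a)$ and $(N',\nu',a')$. If an isometry $\phi:N'\to N$ satisfies $\phi\nu'\phi^{-1}=\nu^{\pm1}$ and $\phi a'=a$, then $V\cong V'$.*

*Proof.* By (C), $\pm\alpha$ is a weight of $U(\zeta^{\pm1})$, and likewise for $V'$. Replacing $(\zeta',\alpha',\phi)$ by $(\zeta'^{-1},-\alpha',-\phi)$ if necessary, we may assume that the exponent is $+1$.

Isometries lift to isomorphisms of lattice VOAs [FLM]. So we may regard $\zeta$ and $\zeta'$ as automorphisms of $U=V_N$ that both induce $\nu$ on $\mathfrak t$, and whose twisted modules both have the weight $\alpha=2a/\langle a,a\rangle$. By (C), it suffices to show that they are conjugate.

The automorphism $\zeta'\zeta^{-1}$ fixes $\mathfrak t$ pointwise, so it multiplies the vectors $e^\gamma$ $(\gamma\in N)$ by a character of $N$. Thus $\zeta'=\sigma_x\zeta$ with $x\in\mathfrak t$.

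Conjugation by $\sigma_y$, for $y\in\mathfrak t$, adds $(1-\nu)y$ to $x$. It does not change the $\mathfrak h$-weights of the twisted module. Since $\mathfrak t=\mathfrak h\oplus(1-\nu)\mathfrak t$, we may assume $x\in\mathfrak h$. Then $\sigma_x$ commutes with $\zeta$ and so has finite order.

By irreducibility, the weights of $U(\zeta)$ lie in $\alpha+\pi(N)$. By (B), those of $U(\zeta')$ lie in $x+\alpha+\pi(N)$. Since $\alpha$ is one of them, $x=\pi(\gamma)$ for some $\gamma\in N$. Now $\sigma_x=\sigma_{x-\gamma}$ and $x-\gamma\in(1-\nu)\mathfrak t$, so $\zeta'$ is conjugate to $\zeta$. ∎

Write $a_i$ for the projection of $a$ to the span of the $i$-th component of the root system of $N$. It lies in the weight lattice of that component.

**Lemma 6.** *For a suitable numbering of the components, the triple $(N,\nu,a)$ has the following invariants. Semicolons separate the $\nu$-orbits.*

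| Case | roots of $N$ | permutation | twists | norms of the $a_i$ |
|---|---|---|---|---|
| 1 | $A_4^6$ | $(12345)$ | $2;\,2$ | $4,4,4,4,4;\ 20$ |
| 2 | $D_4^6$ | $(123)$ | $1;\,3;\,3;\,1$ | $1,1,1;\ 2;\ 0;\ 1$ |
| 3 | $A_5^4D_4$ | $(123)$ | $2;\,2;\,3$ | $\frac32,\frac32,\frac32;\ \frac{11}2;\ 2$ |
| 4 | $A_5^4D_4$ | $(12)(34)$ | $2;\,2;\,1$ | $\frac32,\frac32;\ 2,2;\ 1$ |
| 5 | $A_5^4D_4$ | $(12)(34)$ | $2;\,2;\,1$ | $\frac32,\frac32;\ 0,0;\ 5$ |
| 6 | $D_4^6$ | $(1234)$ | $1;\,2;\,2$ | $1,1,1,1;\ 1;\ 3$ |

*Proof.* The first orbit in each row is given by Lemma 3. The inclusions $(*)$ identify further orbits.

- In cases 2, 3 and 6, each subsystem $G_2[1]$ or $B_3[1]$ listed in $\Phi_u$ or $\Gamma$ must be a whole component of $\Psi$. It comes from a $\zeta$-stable ideal $D_4$, with twist 3 or 2 respectively.
- In cases 4 and 5, the subsystem $C_3[2]$ has roots of norm $\frac12$, while a stable ideal $A_5$ or $D_4$ gives only norms at least $\frac23$. So it comes from a second orbit $A_5^2$. This orbit has twist 2, because $C_3\not\subset A_5$.

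In each case exactly one ideal remains. It contributes the remaining rank of $\Psi$, which is $2,4,3,4,4,3$ in cases 1–6. This determines its twist.

We now know the span of every component of $\Psi$, the remaining one being the orthogonal complement of the others. The corresponding decompositions of $a$, in the order of the table, are

$$
\begin{aligned}
(1)\quad& 20e_1+20e_4,\\
(2)\quad& 3e_1+(2e_5-e_6+e_7)+0+(e_5+e_6-e_7),\\
(3)\quad& (\tfrac32s-6e_1)+(4e_5+2e_6-\tfrac32s-2f_2)+2(e_5-e_6+f_2),\\
(4)\quad& (4e_1-s)+4e_5+s,\\
(5)\quad& (4e_1-s)+0+(s+4e_5),\\
(6)\quad& 2(e_1+e_2+e_3\pm e_4)+2e_5\pm2f .
\end{aligned}
$$

Since $\nu a=a$, the norm of each summand is shared equally among the members of its orbit. This gives the last column. ∎

### Proof of the Theorem

We show that any two VOAs in the same case have triples related as in Lemma 5. By (E) they have the same lattice $N$. Fix a Weyl chamber. After conjugating by the Weyl group, we may assume $\nu\in H$.

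We may also assume that $a$ is dominant. Indeed, a generic real vector of $\mathfrak h$ near $a$ lies in a $\nu$-stable chamber whose closure contains $a$. The unique Weyl group element taking this chamber to the fixed one commutes with $\nu$. It preserves the norm of each $a_i$ and its class modulo the root lattice.

**Components with twist greater than 1.** Here $a_i$ is a dominant weight fixed by a nontrivial diagram automorphism. For the norms in Lemma 6, such a weight is unique:

- For $A_4$ it is $(x,y,0,-y,-x)$ with $x,y\in\mathbb Z$. Norms $4$ and $20$ give $(x,y)=(1,1)$ and $(3,1)$.
- For $A_5$ it is $(x,y,z,-z,-y,-x)$ with $x,y,z$ all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. Norms $\frac32$, $2$ and $\frac{11}2$ give $(x,y,z)=(\frac12,\frac12,\frac12)$, $(1,0,0)$ and $(\frac32,\frac12,\frac12)$.
- For $D_4$ with twist 2 it is $(x,y,z,0)\in\mathbb Z^4$, in coordinates where the automorphism negates the last entry. Norms 1 and 3 give $(1,0,0,0)$ and $(1,1,1,0)$.
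- For $D_4$ with twist 3, norm 2 gives the highest root.

**Components with twist 1.** These have type $D_4$, and $a_i$ has norm 1 or 5. Such an $a_i$ is determined by its norm and its class in $D_4^*/D_4$. Indeed, triality permutes the three nonzero classes, and in $\mathbb Z^4$ the only dominant vectors of these norms are $(1,0,0,0)$ and $(2,1,0,0)$.

Moreover, the class of one such $a_i$ is determined by the other $a_j$. This is because two vectors of the even lattice $N$ that differ only in this component differ by a vector of even norm in $D_4^*$, which lies in $D_4$.

It remains to normalise $\nu$. In cases 2–6, $H/H_0$ is a full symmetric group, so after conjugating in $H$ both VOAs have the same numbering in Lemma 6. In case 1, all elements of order 5 in $S_5$ are conjugate. So in every case we may assume that both VOAs give the same coset $\nu H_0$.

**Cases 1 and 3.** Only one of the two elements of $\nu H_0$ acts nontrivially on the fixed component of type $A$. So $\nu$ is determined. All twists exceed 1, so $a$ is determined.

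**Cases 4 and 5.** Here $\nu^2$ is the nontrivial element of $H_0$, so $\nu H_0=\{\nu,\nu^{-1}\}$. The vectors $a_1,\dots,a_4$ are determined by their norms, and they determine $a_5$.

**Case 2.** The map $\nu$ is the only element of $\nu H_0$ that acts trivially on the sixth component. So it is determined, and it is unchanged under conjugation by $H_0$. The group $H_0$ permutes the three choices for $a_1$ transitively, so we may fix $a_1$. Then $a_2$ and $a_3$ follow from $\nu a=a$, and $a_4$ and $a_5$ from their norms. These determine $a_6$.

**Case 6.** The map $\nu$ has order 2 on the fifth component, so it does not commute with $H_0$. The three elements of $\nu H_0$ are therefore conjugate under $H_0$, and we may fix $\nu$. Then $a$ is determined by the class of $a_1$, for which there are three possibilities.

The coroots of $\alpha_+$ and $\alpha_-$ differ by $4e_4$ in the span of $\Delta$. This vector has norm 4, so their first components differ by a vector of norm 1 and lie in different classes. Thus each VOA realises two of the three possibilities, and any two VOAs realise a common one.

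In all six cases Lemma 5 now shows that the two VOAs are isomorphic. ∎
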